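# The sharp regularity of the potential for dispersive estimates and wave operators in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=(-\Delta)^m+V$ on $\mathbb R^n$, $n\ge4m$. We show that the Hölder regularity of $V$ needed for the $L^1\to L^\infty$ dispersive estimate is exactly $\max(0,\frac n{2m}+\frac12-2m)$, endpoint included. For $m=1$, this proves the estimate at the Goldberg–Visan threshold $C^{(n-3)/2}$ in every dimension. We also show that the critical regularity for boundedness of the wave operators on all $L^p$ is $\frac{n+1}2-2m$.

## 1. Introduction

Let $m\ge1$, $n\ge4m$, $H_0=(-\Delta)^m$ and $H=H_0+V$. How smooth must a decaying potential be for the estimate
$$\|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}\lesssim|t|^{-n/2m}\tag{1}$$
to hold? How smooth must it be for the wave operators $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$ to be bounded on every $L^p$? Put
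$$s=\frac{n+1}2-2m,\qquad \alpha_*=\frac n{2m}+\frac12-2m .$$
Both numbers equal $(n-3)/2$ when $m=1$.

### Previous results

*Dispersive estimates, $m=1$.* Journé, Soffer and Sogge [JSS] proved (1) for decaying potentials with $\hat V\in L^1$. Goldberg and Visan [GV] showed that it can fail for compactly supported $V\in C^\alpha$ with $\alpha<(n-3)/2$. For $n=4,5$, Cardoso, Cuevas and Vodev [CCV] proved it for $\alpha>(n-3)/2$, and at the endpoint with a logarithmic loss. The endpoint was reached by Erdoğan and Green [EG1] for $n=5,7$, and by Cheng, Huang, Huang and Zheng [CHHZ] for all odd $n$. To my knowledge it was open in every even dimension, and for even $n\ge6$ the critical exponent was unknown.

*Dispersive estimates, $m\ge2$.* For odd $n$, [CHHZ] proves pointwise kernel bounds, and hence (1), for $V\in C^s$. It leaves the sharp regularity for (1) as an open question. For even $n$, (1) was known through the wave operators.

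*Wave operators.* The results of Yajima [Y], Finco–Yajima [FY] and Erdoğan–Green [EG2, EG3] use a Fourier–Lebesgue condition. In the Sobolev scale it requires more than $\frac n{n-1}s$ derivatives. It is still the condition used in [CMY]. Erdoğan, Goldberg and Green [EGG] gave counterexamples in $C^\alpha$ for every $\alpha<s$, and expected that $\frac n{n-1}s$ is not sharp.

### New results

We use the following standing hypothesis.

**(H)** $V$ is real, $|V(x)|\lesssim\langle x\rangle^{-3n}$, $H$ has no positive eigenvalues, and zero is regular. That is, $Hu=0$ has no nonzero solution with $\langle x\rangle^{n/2-2m-\epsilon}u\in L^2$ for all $\epsilon>0$.

We write $C^\alpha$ for the usual Hölder space of bounded functions, and interpret $C^0$ as $L^\infty$.

**Theorem A.**

1. Assume (H) and $\langle x\rangle^{3n}V\in C^{\max(\alpha_*,0)}$. Then (1) holds. For $m=1$, the weaker smoothness condition $\langle x\rangle^2V\in B^s_{2,\infty}$ suffices.
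2. If $m\ge2$, then (H) alone implies (1) for $|t|\ge1$.
3. If $\alpha_*>0$, then (1) fails for some compactly supported $V$ that satisfies (H) and lies in $C^\alpha$ for all $\alpha<\alpha_*$.

For example, $\Delta^2+V$ needs no smoothness when $8\le n\le14$, and needs exactly $(n-14)/4$ derivatives when $n>14$. The best earlier sufficient condition was $(n-7)/2$ derivatives.

**Theorem B.**

1. Assume (H). Suppose that $m=1$ and $\langle x\rangle^2V\in H^s$, or that $m\ge2$ and $\langle x\rangle^2V\in B^s_{2,1}$. Then $W_\pm$ are bounded on $L^p$ for all $1\le p\le\infty$.
2. If $m=1$ and $n$ is even, there is a compactly supported $V\in C^{(n-3)/2}$ satisfying (H) for which $W_\pm$ are unbounded on $L^\infty$.

By [EGG], the exponent $s$ in B(1) is optimal. By B(2), the even-dimensional endpoint in Theorem A cannot be deduced from boundedness of $W_\pm$. The decay rate $3n$ is not optimized. For $m\ge2$ we do not decide whether $H^s$ suffices in B(1).

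### Method

We start from an idea of Soffer, Wu and Yao [SWY, Lemmas 2.3 and 2.6] for $\Delta^2+V$ on the line. Resolvent kernels are not symbols uniformly in $x,y$. They therefore decompose dyadically, leave $x,y$ in the phase, estimate each piece uniformly in that phase, and sum absolute values. The sum converges because a single piece decays faster than the whole propagator.

In §5 we use this surplus decay to pay for the roughness of $V$, which produces the exponent $\alpha_*$. For $m=1$ there is no surplus. In §4 we instead apply the dyadic van der Corput argument to the momentum transfers in Yajima's formula for the Born terms. The input for that argument is a new angular weighted estimate, Lemma 3, which also gives B(1).

## 2. Preliminaries

Write
$$d=2m-1,\qquad \kappa=\frac n{2m},\qquad \beta=\frac{n-1}2,\qquad \|V\|_*=\|\langle z\rangle^{2n+4}V\|_\infty .$$
Then $s=\beta-d\ge\frac12$ and $\alpha_*=\kappa-d-\frac12$. The letters $L,N,\Lambda$ denote dyadic numbers. Fix a smooth $\chi\ge0$ supported in $[\frac12,2]$ with $\sum_L\chi(r/L)^2=1$ for $r>0$.

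Let $R=R(\lambda)=(H_0-\lambda^{2m}-i0)^{-1}$. Its kernel is [EG3, §2]
$$R(\lambda;z)=e^{i\lambda|z|}|z|^{2m-n}\mathfrak a(\lambda|z|),\qquad |(r\partial_r)^j\mathfrak a(r)|\lesssim\langle r\rangle^s.\tag{2}$$
We use the standard limiting absorption and trace estimates [A, H]. For $\lambda\gtrsim1$ and $a>j+\frac12$,
$$\|\langle z\rangle^{-a}\partial_\lambda^jR\,\langle z\rangle^{-a}\|_{2\to2}\lesssim\lambda^{-d},\qquad \|\hat g(\lambda\,\cdot)\|_{L^2(S^{n-1})}\lesssim\lambda^{-\beta}\|\langle z\rangle g\|_2.\tag{3}$$
We also use the elementary bound
$$\|\langle z\rangle^{-\beta-1}|z-x|^{-\beta}\|_{L^2_z}\lesssim\langle x\rangle^{-\beta}.\tag{4}$$
Real potentials supported in a fixed ball and small in $L^\infty$ satisfy (H) and have $P_{ac}=I$, by Kato's theory [K].

By (2), $VR(\lambda)$ is compact on $L^1$ and norm continuous in $\lambda\ge0$. Suppose $g=-VRg$ with $g\in L^1$. Iteration gives $|g|\lesssim\langle z\rangle^{-3n}$, and $u=Rg$ solves $Hu=\lambda^{2m}u$. If $\lambda>0$, then $u\in L^2$ by Agmon's theorem [A]. If $\lambda=0$, then $|u|\lesssim\langle z\rangle^{2m-n}$. In both cases (H) forces $g=0$. Thus $(1+VR)^{-1}$ is bounded on $L^1$, locally uniformly in $\lambda\ge0$.

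With $R=R(|\xi|)$, define the distorted plane waves and their Born terms by
$$\phi(x,\xi)=\int e^{iz\cdot\xi}\,[(1+VR)^{-1}\delta_x](dz),\qquad \phi_k(x,\xi)=\int e^{iz\cdot\xi}\,[(-VR)^k\delta_x](dz).$$
By the eigenfunction expansion [A, H], one wave operator is
$$Wf(x)=(2\pi)^{-n}\int\phi(x,\xi)\hat f(\xi)\,d\xi,$$
and the other is its complex conjugate. The kernel of $e^{-itH}P_{ac}$ is
$$(2\pi)^{-n}\int e^{-it|\xi|^{2m}}\phi(x,\xi)\overline{\phi(y,\xi)}\,d\xi,\tag{5}$$
understood as a limit of smooth truncations. Let $W_k$ be the operator obtained from $W$ by replacing $\phi$ with $\phi_k$.

For $\lambda\gtrsim1$ define a space $Y\subset L^1$ by the norm
$$\|g\|_Y=\inf_{g=g_1+g_2}\Big(\|\langle z\rangle^{n+2}g_1\|_1+\lambda^{-\beta}\|\langle z\rangle^{n+2}g_2\|_2\Big).$$

**Lemma 1.** For $\lambda\gtrsim1$ and $0\le j\le(n+3)/2$,
$$\|V\partial_\lambda^j(e^{-i\lambda|x|}R\delta_x)\|_Y\lesssim\lambda^{-d}\langle x\rangle^{-\beta}\|V\|_*,\qquad \|V\partial_\lambda^jR\|_{Y\to Y}\lesssim\lambda^{-d}\|V\|_* .$$

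*Proof.* Put $r=|z-x|$. Since $|r-|x||\le|z|$, (2) gives
$$|\partial_\lambda^j(e^{-i\lambda|x|}R(\lambda;z-x))|\lesssim\langle z\rangle^j\big(r^{2m-n}1_{r<1/\lambda}+\lambda^sr^{-\beta}\big).$$
Also $\langle z\rangle^{n+2+j}|V|\le\langle z\rangle^{-\beta-1}\|V\|_*$. Estimate the first term in $L^1$, and the second in $L^2$ by (4). This proves the first bound.

It follows that $\|V\partial_\lambda^jR\delta_x\|_Y\lesssim\lambda^{-d}\langle x\rangle^{j-\beta}\|V\|_*$. Minkowski's inequality then gives the second bound on the $L^1$ component. On the $L^2$ component it follows from (3). ∎

**Proposition 2.** Under (H), there is $K$ such that $W-\sum_{k<K}W_k$ is bounded on $L^p$ for all $1\le p\le\infty$.

*Proof.* Insert a smooth cutoff $\chi_0(|\xi|)$ to a sufficiently small neighbourhood of zero. The resulting low-energy part is bounded on all $L^p$ for all large odd $K$. This is [EG3, Theorem 1.1], which assumes only $n>2m\ge2$, the spectral conditions in (H), and $|V|\lesssim\langle x\rangle^{-n-4-\epsilon}$.

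For the remaining part we follow [FY, EG2]. Its kernel is a constant times
$$\int_0^\infty(1-\chi_0(\lambda))\lambda^{n-1}\int g_x(\lambda,z)\int_{S^{n-1}}e^{i\lambda\omega\cdot(z-y)}\,d\omega\,dz\,d\lambda,$$
where $g_x=(1+VR)^{-1}(-VR)^K\delta_x$.

The inverse is uniformly bounded on $Y$. For large $\lambda$ this follows from Lemma 1. For the other $\lambda$, use $(1+VR)^{-1}=1-VR(1+VR)^{-1}$ and the boundedness of $VR:L^1\to Y$. Hence, for $j\le J_0:=\lceil n/2\rceil+1$,
$$\|\partial_\lambda^j(e^{-i\lambda|x|}g_x)\|_Y\lesssim\lambda^{-Kd}\langle x\rangle^{-\beta}.$$

The spherical integral equals $\sum_\pm e^{\pm i\lambda|y|}c_\pm$, where $|\partial_\lambda^jc_\pm|\lesssim\langle z\rangle^j\langle z-y\rangle^{-\beta}$. By (4), these derivatives have norm $O(\lambda^\beta\langle y\rangle^{-\beta})$ in $Y^*$. For $K\ge2n$, integrating by parts $J_0$ times bounds the kernel by
$$C\langle x\rangle^{-\beta}\langle y\rangle^{-\beta}\langle|x|-|y|\rangle^{-J_0}.$$
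Since $J_0>\beta+1$, Schur's test applies. ∎

## 3. The Born terms and Theorem B

In §§3–4 constants may depend on the order of the Born term. Our estimates depend on $V$ only through $\|\langle x\rangle^2V\|_1$ and a Besov norm of $\langle x\rangle^2V$. It therefore suffices to prove them for Schwartz $V$. Indeed, truncation and mollification keep these norms bounded. By (2) and dominated convergence, the corresponding $\phi_k$ converge pointwise, with the uniform bound $C\langle\xi\rangle^{ks}$.

### 3.1. The angular estimate

Let $k\ge1$. Write $\eta_0=0$ and $\eta_j=r_j\omega_j$, with $r_j>0$ and $\omega_j\in S^{n-1}$. For $\mathbf L=(L_1,\dots,L_k)$ put
$$G_{\mathbf L}(r,\omega)=\prod_{j=1}^k\chi(r_j/L_j)^2\,r_j^{n-2m}\,\hat V(\eta_j-\eta_{j-1}),\qquad F_{\mathbf L}(\tau,\omega)=\int e^{-i\tau\cdot r}G_{\mathbf L}\,dr .$$
Set $\theta_1=1$ and $\theta_j=|\omega_j-\omega_{j-1}|$ for $j\ge2$. On $\mathbb R^k\times(S^{n-1})^k$ define
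$$\rho_k=\prod_j\langle\tau_j\rangle^{-2}\theta_j^{-2s-1},\qquad \|F\|_{\mathcal H}^2=\int|F|^2\rho_k^{-1}\,d\tau\,d\omega .$$
Since $2s+1\le n-2$, the weight $\rho_k$ lies in $L^1\cap L^p$ for some $p>1$. In particular $\|F\|_1\lesssim\|F\|_{\mathcal H}$.

**Lemma 3.** There are numbers $b_L$ such that $\|F_{\mathbf L}\|_{\mathcal H}\lesssim\prod_jb_{L_j}$ and
$$b_L\lesssim L^{3/2}\|\langle x\rangle^2V\|_1\quad(L<1),\qquad \|(b_L)_{L\ge1}\|_{\ell^q}\lesssim\|\langle x\rangle^2V\|_{B^s_{2,q}}\quad(1\le q\le\infty).$$
Moreover, $\|\sum_{\mathbf L}F_{\mathbf L}\|_{\mathcal H}^2\lesssim\sum_{\mathbf L}\|F_{\mathbf L}\|_{\mathcal H}^2$.

*Proof.* By Plancherel,
$$\|F_{\mathbf L}\|_{\mathcal H}^2=(2\pi)^k\sum_{\gamma\in\{0,1\}^k}\int|\partial_r^\gamma G_{\mathbf L}|^2\prod_j\theta_j^{2s+1}\,dr\,d\omega .$$
The same identity holds for sums, and the supports of the $G_{\mathbf L}$ have bounded overlap. This proves the last assertion.

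Let $\Gamma=\sum_{|\gamma|\le2}|\partial^\gamma\hat V|$. Each factor $\hat V$ receives at most two derivatives, and $r^{2(n-2m)}dr\,d\omega=r^{2s}d\eta$. Hence
$$\|F_{\mathbf L}\|_{\mathcal H}^2\lesssim\int\prod_j1_{r_j\sim L_j}(1+L_j^{-2})L_j^{2s}\,\theta_j^{2s+1}\,\Gamma(\eta_j-\eta_{j-1})^2\,d\eta .$$
The key point is that
$$\theta_j\le2\min\big(1,|\eta_j-\eta_{j-1}|/r_j\big).$$

Integrate in the order $\eta_k,\dots,\eta_1$. If $L=L_j<1$, the $j$th integral is $O(L^{n+2s-2}\|\Gamma\|_\infty^2)$, and $n+2s-2\ge3$. If $L\ge1$, it is bounded, uniformly in $\eta_{j-1}$, by a constant times
$$\int L^{2s}\min(1,|\zeta|/L)^{2s+1}\Gamma(\zeta)^2\,d\zeta\lesssim\sum_{N\ge1}\min\Big(\frac NL,\frac LN\Big)a_N^2 .$$
Here $a_N=N^s\|\Gamma\|_{L^2(N\le\langle\zeta\rangle<2N)}$, and we used $2s\ge1$. Take $b_L=\sum_N\min(N/L,L/N)^{1/2}a_N$. Since $\|a\|_{\ell^q}\lesssim\|\langle x\rangle^2V\|_{B^s_{2,q}}$, Young's inequality finishes the proof. ∎

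### 3.2. Proof of B(1)

We recall the representation of [Y], extended to $m\ge2$ in [EG2]. For $\xi\ne0$,
$$\phi_k(x,\xi)=\frac{(-1)^k}{(2\pi)^{nk}}\int e^{ix\cdot(\xi+\eta_k)}\prod_j\frac{\hat V(\eta_j-\eta_{j-1})}{|\xi+\eta_j|^{2m}-|\xi|^{2m}-i0}\,d\eta .$$
We may insert the dyadic partition in each $|\eta_j|$. Indeed, each denominator has nonzero gradient at $\eta_j=0$, so a smooth cutoff to $|\eta_j|\le\epsilon$ contributes $O(\epsilon^{n-1})$. For $r>0$,
$$\frac1{|\xi+r\omega|^{2m}-|\xi|^{2m}-i0}=\frac{i\,p_\omega(\xi/r)}{r^{2m-1}}\int_0^\infty e^{-i\tau(r+2\omega\cdot\xi)}\,d\tau,$$
where $p_\omega(\xi)=\big(\sum_{l=0}^{m-1}|\xi+\omega|^{2l}|\xi|^{2m-2-2l}\big)^{-1}$.

Let $m=1$, so that $p_\omega=1$. Translating $\tau_k$ by $\omega_k\cdot x$ gives
$$\phi_k(x,\xi)=c_k\sum_{\mathbf L}\int_{O_x}F_{\mathbf L}(\tau,\omega)\,e^{i\xi\cdot Z_x}\,d\tau\,d\omega,\tag{6}$$
where $c_k\ne0$ and
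$$Z_x=x-2(\omega_k\cdot x)\omega_k-2\sum_j\tau_j\omega_j,\qquad O_x=\{\tau_1,\dots,\tau_{k-1}>0,\ \tau_k>-\omega_k\cdot x\}.$$
Thus $W_kf(x)=c_k\int_{O_x}F\,f(Z_x)\,d\tau\,d\omega$ with $F=\sum F_{\mathbf L}$. The map $x\mapsto Z_x$ is an isometry. Minkowski's inequality and Lemma 3 give
$$\|W_k\|_{p\to p}\lesssim\|F\|_1\lesssim\|F\|_{\mathcal H}\lesssim\|b\|_{\ell^2}^k.$$

Let $m\ge2$. Then $p_\omega$ is a smooth symbol of negative order, uniformly in $\omega$. Multiply $p_\omega(\xi/r)$ by a bump function in $r$ equal to $1$ on $[\frac12,2]$. A dyadic decomposition in $\xi$ shows that the product has an integrable Fourier transform in $(r,\xi)$. So for $r\in[L/2,2L]$,
$$p_\omega(\xi/r)=\int e^{i(ur+y\cdot\xi)/L}h_\omega(u,y)\,du\,dy,\qquad\sup_\omega\|h_\omega\|_1<\infty .$$
These exponentials only translate $F_{\mathbf L}$ in $\tau$ and translate $Z_x$. Therefore
$$\|W_k\|_{p\to p}\lesssim\sum_{\mathbf L}\|F_{\mathbf L}\|_1\lesssim\|b\|_{\ell^1}^k.$$
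In both cases Proposition 2 completes the proof. ∎

### 3.3. Proof of B(2)

Take $0\le\zeta\in C_c^\infty(1,2)$, $\zeta\not\equiv0$, and set
$$V_0(x)=\zeta(|x|)\sum_j\Lambda_j^{-s}\cos(\Lambda_j|x|).$$
Since $s$ is not an integer, this lacunary series lies in $C^s$. By the Bessel asymptotics, the Fourier transform of its $j$th term at radius $\Lambda_j$ is
$$\big(c\cos\tfrac{(n-1)\pi}4+o(1)\big)\Lambda_j^{2-n},\qquad c\ne0.$$
The cosine is nonzero because $n$ is even. If $\Lambda_j$ grows fast enough, the other terms are negligible at that radius. Hence $r^{n-2}\hat V_0(r)\not\to0$.

Suppose that $W$ is bounded on $L^\infty$ for $V=\epsilon V_0$ and all small $\epsilon>0$. By Proposition 2, there is $K\ge2$ such that $\sum_{k<K}\epsilon^kW_k[V_0]$ is bounded for infinitely many $\epsilon$. Polynomial interpolation shows that $W_1[V_0]$ is bounded.

Let $F$ be the distributional Fourier transform of $1_{r>0}r^{n-2}\hat V_0(r)$. Fix a smooth $\vartheta\ge0$ on the sphere, of integral one and supported where $\omega\cdot e_1>\frac12$. Given $\psi\in C_c^\infty(\mathbb R)$, let $x$ be a large positive multiple of $e_1$, and define
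$$f(x-2u\omega)=\psi(u-\omega\cdot x)\vartheta(\omega),\qquad u>0 .$$
Then $f\in C_c^\infty(\mathbb R^n\setminus\{x\})$. Applying (6) to radial mollifications of $V_0$ gives $W_1f(x)=c_1\langle F,\psi\rangle$.

Thus $|\langle F,\psi\rangle|\lesssim\|\psi\|_\infty$, and $F$ is a finite measure with spectrum in a half-line. By the F. and M. Riesz theorem, $F\in L^1$. The Riemann–Lebesgue lemma then gives $r^{n-2}\hat V_0(r)\to0$, a contradiction. ∎

## 4. Proof of A(1) for $m=1$

The Hölder hypothesis implies $\langle x\rangle^2V\in B^s_{2,\infty}$, so we assume only the latter. The numbers $b_L$ are now merely bounded. Summability will come from the oscillation of the free propagator.

**Proposition 4.** Let $j,k\ge0$, and let $f\in L^1$ have compactly supported Fourier transform. Then, uniformly in $x,y$,
$$\Big|\int e^{-it|\xi|^2}\hat f(\xi)\phi_j(x,\xi)\overline{\phi_k(y,\xi)}\,d\xi\Big|\lesssim|t|^{-n/2}\|f\|_1 .$$

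This implies (1). By Proposition 2 with $p=\infty$, the remainder $\phi(x,\cdot)-\sum_{k<K}\phi_k(x,\cdot)$ is the Fourier transform of a measure of uniformly bounded mass. Expand both factors in (5), and absorb the remainders and the smooth truncation into $\hat f$.

*Proof.* Let $l=j+k$. The case $l=0$ is the free estimate, so assume $l\ge1$. Insert (6) for both factors and relabel the variables as $(\tau_i,\omega_i)_{i\le l}$. For a factor of order zero there are no variables and $Z_x=x$.

By the formula for the free kernel, it suffices to prove
$$\sum_{\mathbf L}\Big|\int\Phi_{\mathbf L}E\,d\tau\,d\omega\Big|\lesssim1\tag{7}$$
uniformly in $x,y,z,t$. Here $\Phi_{\mathbf L}=F_{\mathbf L'}\otimes\overline{F_{\mathbf L''}}$, and
$$E=1_{O_x\times O_y}\,e^{i|Z|^2/4t},\qquad Z=Z_x-Z_y-z .$$
Let $\nu$ be the finite measure with density $\rho_j\otimes\rho_k$.

*Step 1: one dyadic piece.* Choose an even Schwartz function $\psi$ such that $\hat\psi(v)=1$ for $\frac12\le|v|\le2$ and $\hat\psi$ is supported in $\frac14\le|v|\le4$. Let $Q_{i,L}$ be convolution in $\tau_i$ with $L\psi(L\,\cdot)$. Then $Q_{i,L_i}\Phi_{\mathbf L}=\Phi_{\mathbf L}$. Moving this operator onto $E$ and using Cauchy–Schwarz and Lemma 3, we get
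$$\Big|\int\Phi_{\mathbf L}E\Big|\lesssim\Big(\prod_ib_{L_i}\Big)\min_i\|Q_{i,L_i}E\|_{L^2(\nu)}\le\prod_ib_{L_i}\|Q_{i,L_i}E\|_{L^2(\nu)}^{1/l}.\tag{8}$$

Put $\Pi_i=\omega_i\cdot Z$. Since $\partial_{\tau_i}Z=\pm2\omega_i$, the function $E$, viewed as a function of $\tau_i$, is a constant of modulus at most one times
$$1_{\tau_i>h}\,e^{i(\tau_i-\tau_0)^2/t},\qquad\text{where } 2|\tau_i-\tau_0|=|\Pi_i|.$$
The endpoint $h$ does not depend on $\tau$. Commuting $Q_{i,L}$ with the indicator costs $O(\langle L(\tau_i-h)\rangle^{-1})$, which has $L^2(\nu)$ norm $O(L^{-1/2})$.

Applied to the exponential, $Q_{i,L}$ gives a function of modulus
$$\Big|\int\psi(u)e^{-iuv}e^{iu^2/T}du\Big|,\qquad |v|=\frac{|\Pi_i|}{L|t|},\quad T=L^2t .$$
This integral is $O(|T|^{1/2})$ uniformly in $v$, by van der Corput's lemma. It also equals $\hat\psi(v)+O(|T|^{-1})$. Consequently
$$\|Q_{i,L}E\|_{L^2(\nu)}\lesssim L^{-1/2}+\min(|T|,|T|^{-1})^{1/2}+\nu\{L|t|/4\le|\Pi_i|\le4L|t|\}^{1/2}.\tag{9}$$

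*Step 2: $|\Pi_i|$ is concentrated near one scale.* We claim that there is $M=M(i,x,y,z)>0$ such that
$$\nu\{|\Pi_i|\le\epsilon M\}+\nu\{|\Pi_i|\ge M/\epsilon\}\le C\epsilon^c\qquad(0<\epsilon<1),\tag{10}$$
where $C,c>0$ depend only on $n,j,k$.

The function $\Pi_i$ is a polynomial of degree at most three in $(\tau,\omega)$, and it does not vanish identically. Use stereographic coordinates $u_1,\dots,u_l$ on the spheres, and put $w=(\tau,u)\in\mathbb R^{nl}$. Then
$$\Pi_i=P(w)\prod_a(1+|u_a|^2)^{-3},$$
where $P$ is a polynomial of degree at most some $D=D(l)$. Let $M=\sup_{|w|\le1}|P|$.

For $B\ge1$ we have $\nu\{|w|>B\}\lesssim B^{-1}$, because the marginal of each $\omega_a$ is uniform. The density of $\nu$ in $w$ lies in $L^p$ for some $p>1$, so $\nu(S)\lesssim|S|^{1-1/p}$. On $|w|\le B$,
$$B^{-6l}|P|\lesssim|\Pi_i|\lesssim MB^D .$$
Finally, the multivariate Remez inequality [BG] gives
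$$|\{|w|\le B:\ |P|\le\delta M\}|\lesssim B^{nl}\delta^{1/D}.$$
Taking $B$ to be a sufficiently small positive power of $1/\epsilon$ proves (10).

*Step 3: summation.* By (9) and (10),
$$\sum_{L\ge1}\|Q_{i,L}E\|_{L^2(\nu)}^{1/l}\lesssim1$$
uniformly in $x,y,z,t$. For $L<1$, use $|Q_{i,L}E|\lesssim1$ and $b_L\lesssim L^{3/2}$. Summing (8) proves (7). ∎

## 5. Proof of A(1) and A(2) for $m\ge2$

Now $n\ge8$ and $2\le\kappa\le n/4$. Put $J=\lfloor n/2\rfloor-1$, and let
$$\kappa-\tfrac14\le\sigma\le\tfrac n2-\tfrac74 .$$
This range contains $\kappa\pm\frac14$, and $\sigma<J<\beta$. Write
$$\chi_\Lambda=\chi(|\xi|/\Lambda),\qquad \mu_x(\xi)=e^{-ix\cdot\xi}\phi(x,\xi),\qquad [a]_\sigma=\|\check a\|_{L^q},\quad \frac1q=\frac12+\frac\sigma n.$$

Hölder's inequality with the weight $\langle y/\ell\rangle^J$, followed by Plancherel, gives
$$[a]_\sigma\lesssim\ell^\sigma\sum_{|\gamma|\le J}\ell^{-|\gamma|}\|\partial^\gamma a\|_2\qquad(\ell>0).\tag{11}$$
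In particular $[\chi_\Lambda]_\sigma\lesssim\Lambda^{n/2-\sigma}$.

By stationary phase, the free propagator at frequency $\Lambda$ has $L^1\to L^\infty$ norm $O((|t|\Lambda^{2m-2})^{-n/2})$. Interpolate with the $L^2$ bound. For $a,b$ supported in $|\xi|\sim\Lambda$, this gives
$$\sup_z\Big|\int e^{-it|\xi|^{2m}+iz\cdot\xi}a\bar b\,d\xi\Big|\lesssim(|t|\Lambda^{2m-2})^{-\sigma}[a]_\sigma[b]_\sigma.\tag{12}$$

**Proposition 5.** Assume (H) and $\langle z\rangle^{3n}V\in C^\alpha$, where $0\le\alpha\le\max(\alpha_*,0)$. There is $\Lambda_0$ such that, uniformly in $x$,
$$[\chi_\Lambda(\mu_x-1)]_\sigma\lesssim\begin{cases}\Lambda^{n/2-\sigma},&\Lambda\le\Lambda_0,\\ \Lambda^{s-\alpha},&\Lambda>\Lambda_0.\end{cases}$$

### 5.1. Deduction of the theorem

Take $\alpha=\max(\alpha_*,0)$, so that $s-\alpha\le n/2-\kappa$. Insert $\sum\chi_\Lambda^2=1$ in (5), and write $\mu=1+(\mu-1)$ in both factors. Each resulting factor is bounded either by $\Lambda^{n/2-\sigma}$ or by $\Lambda^{n/2-\kappa}$.

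Since $n-2\kappa=(2m-2)\kappa$, (12) bounds each of the four products by
$$C|t|^{-\kappa}(|t|\Lambda^a)^{\kappa-\sigma}$$
for some $a\in\{2m-2,2m-1,2m\}$ that does not depend on $\sigma$. For each product choose the better of $\sigma=\kappa\pm\frac14$. As $a>0$,
$$\sum_\Lambda\min\big(|t|\Lambda^a,(|t|\Lambda^a)^{-1}\big)^{1/4}\lesssim1 .$$
This proves A(1).

For A(2), treat $\Lambda\le\Lambda_0$ in the same way. For $\Lambda>\Lambda_0$, take $\alpha=0$ and $\sigma=n/2-7/4$. The bound is then
$$C|t|^{-\sigma}\Lambda^{-2\sigma}(\Lambda^{7/4}+\Lambda^s)^2.$$
Since $\sigma>\max(\frac74,s,\kappa)$, these terms sum to $O(|t|^{-\kappa})$ for $|t|\ge1$.

It remains to prove Proposition 5.

### 5.2. Bounded frequencies

Fix any $\Lambda_0$, and let $\lambda\le2\Lambda_0$ and $j\le J$. By (2),
$$|(\lambda\partial_\lambda)^jR(\lambda;z-x)|\lesssim(1+|z-x|^{2m-n})\langle\lambda(z-x)\rangle^{j-\beta}.$$
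The last factor is $O(\langle\lambda x\rangle^{j-\beta}\langle z\rangle^\beta)$. Hence
$$\|\langle z\rangle^JV(\lambda\partial_\lambda)^jR\delta_x\|_1\lesssim\langle\lambda x\rangle^{j-\beta}\le1 .$$
So $V(\lambda\partial_\lambda)^jR$ maps $L^1$ boundedly into $L^1(\langle z\rangle^Jdz)$. It follows that $(1+VR)^{-1}$ and its $\lambda\partial_\lambda$-derivatives up to order $J$ are uniformly bounded on that weighted space. Differentiating
$$\mu_x-1=-\int e^{i(z-x)\cdot\xi}\,[(1+VR)^{-1}VR\delta_x](z)\,dz$$
gives, for $|\xi|\sim\Lambda$ and $|\gamma|\le J$,
$$|\partial^\gamma(\mu_x-1)|\lesssim\Lambda^{-|\gamma|}\langle\Lambda x\rangle^{|\gamma|-\beta}.$$
Apply (11) with $\ell=\langle\Lambda x\rangle/\Lambda$, and use $\sigma<\beta$. This proves the first case.

### 5.3. Two $L^2$ estimates

Let $\Lambda\ge1$ and fix $x$. Write $\|\cdot\|_\Lambda$ for the $L^2$ norm on $\Lambda/2\le|\xi|\le2\Lambda$. With $V_i^x=V_i(x+\cdot)$, define
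$$M_k[V_1,\dots,V_k](\xi)=(-1)^k\int e^{iz\cdot\xi}\,[V_k^xR\cdots V_1^xR\delta_0](z)\,dz .$$
By Lemma 1, $\mu_x-1=\sum_{k\ge1}M_k[V,\dots,V]$ for large $|\xi|$.

By (3), $\|(\partial^\gamma\hat g)(\lambda\,\cdot)\|_{L^2(S^{n-1})}\lesssim\|g\|_Y$ for $|\gamma|\le J$. After translating back by $x$, Lemma 1 and Leibniz's rule therefore give
$$\|\partial^\gamma M_k\|_\Lambda\le C^k\Lambda^{n/2-kd}\langle x\rangle^{|\gamma|-\beta}\prod_i\|V_i\|_*,\qquad|\gamma|\le J.\tag{13}$$
For $k=1$ we need a further gain from the oscillation of the potential.

**Lemma 6.** If $v=\operatorname{div}A$ and $|\gamma|\le J$, then
$$\|\partial^\gamma M_1[v]\|_\Lambda\lesssim\Lambda^s\langle x\rangle^{|\gamma|-\beta}\big(\Lambda\|A\|_*+\|v\|_*\big).$$

*Proof.* We have
$$M_1[v](\xi)=-\int e^{i(|\xi||z|+\xi\cdot z)}|z|^{2m-n}\mathfrak a(|\xi||z|)\,v(x+z)\,dz .$$
Split the integral smoothly at $|z|\sim1/\Lambda$. The inner part and its derivatives contribute $O(\Lambda^{n/2-2m}\langle x\rangle^{-\beta}\|v\|_*)$, and $n/2-2m<s$.

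After differentiation, the outer part is a finite sum of bounded functions of $\xi$ times integrals
$$\int e^{i(|\xi||z|+\xi\cdot z)}a(|\xi|,z)\,v(x+z)\,dz .$$
Here $a$ is smooth and vanishes near $z=0$. Both $a$ and $\Lambda\partial_\lambda a$ satisfy
$$|a|+|z||\nabla_za|\lesssim w(z):=\Lambda^s\langle z\rangle^{|\gamma|}|z|^{-\beta}.$$
Write $a(\lambda,z)=a(\Lambda/2,z)+\int_{\Lambda/2}^\lambda\partial_{\lambda'}a\,d\lambda'$. By Minkowski's inequality, we may assume that $a$ is independent of $\lambda$.

We argue by duality. For smooth $h$ supported in $|\xi|\sim\Lambda$, put
$$u(t,z)=\int e^{i(t|\xi|+z\cdot\xi)}h(\xi)\,d\xi,\qquad \tilde u(z)=u(|z|,z).$$
Then $u$ solves the wave equation, and
$$\frac d{dt}\int_{|z|<t}(|u_t|^2+|\nabla u|^2)\,dz=\int_{|z|=t}|\nabla\tilde u|^2\,dS .$$
Conservation of energy gives $\|\nabla\tilde u\|_2\lesssim\Lambda\|h\|_2$. Since $\tilde u\to0$ at infinity, Hardy's inequality gives the same bound for $\|\tilde u/|z|\|_2$. Thus
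$$\Big|\int\tilde u\,a\,v(x+z)\,dz\Big|=\Big|\int\nabla(a\tilde u)\cdot A(x+z)\,dz\Big|\lesssim\Lambda\|h\|_2\,\|wA(x+\cdot)\|_2 .$$
By (4), the last norm is $O(\Lambda^s\langle x\rangle^{|\gamma|-\beta}\|A\|_*)$. ∎

### 5.4. Large frequencies

For $1\le N<\Lambda$, let $V^N$ be the smooth Fourier truncation of $V$ to frequencies $\lesssim N$. Put $V^{1/2}=0$, $V^\Lambda=V$ and $v_N=V^N-V^{N/2}$. Taylor's formula and the vanishing moments of the Littlewood–Paley kernels give, for $N<\Lambda$,
$$|\partial^\gamma V^N|\lesssim N^{|\gamma|}\langle z\rangle^{-3n},\qquad|\partial^\gamma v_N|\lesssim N^{|\gamma|-\alpha}\langle z\rangle^{-3n}.\tag{14}$$
These bounds also hold for $N=\Lambda$ when $\gamma=0$.

A function $v$ with Fourier support in $|\eta|\sim N\ge1$ is the divergence of $A=\nabla\Delta^{-1}v$, and $\|A\|_*\lesssim N^{-1}\|v\|_*$. Summing over frequencies $\gtrsim\Lambda$ shows that $v_\Lambda=\operatorname{div}A$ with $\|A\|_*\lesssim\Lambda^{-1-\alpha}$.

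Set
$$M_{k,N}=M_k[V^N,\dots,V^N]-M_k[V^{N/2},\dots,V^{N/2}].$$
This is a sum of $k$ terms, each with one entry $v_N$. We claim that, with $\ell=\langle x\rangle N/\Lambda$ and $|\gamma|\le J$,
$$\|\partial^\gamma M_{k,N}\|_\Lambda\lesssim\ell^{|\gamma|}\langle x\rangle^{-\beta}N^{-\alpha}\times\begin{cases}\Lambda^{s+1}/N,&k=1,\\ C^k\Lambda^{n/2-kd},&k\ge2.\end{cases}\tag{15}$$
For $N=\Lambda$, this is (13) and Lemma 6.

For $N<\Lambda$, we move the derivatives onto the potentials by symmetry. Let $a>0$ and let $O$ be a rotation. The resolvent kernel is radial and satisfies $R(a\lambda;z)=a^{n-2m}R(\lambda;az)$. So replacing $\xi$ by $aO\xi$ in $M_k$ has the same effect as replacing each $V_i^x(z)$ by $a^{-2m}V_i^x(a^{-1}Oz)$.

Differentiate this identity in $(a,O)$. A product of $j\le J$ dilation and rotation fields in $\xi$, applied to $M_k$, is a sum of $O(k^j)$ terms of the same form. In these terms the potentials are hit by a total of at most $j$ fields $(z-x)_i\partial_{z_{i'}}$.

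By (14) and $2n+4+J\le3n$, each such field costs a factor $O(\langle x\rangle N)$ in $\|\cdot\|_*$. These fields do not enlarge Fourier supports. On $|\xi|\sim\Lambda$, each $\Lambda\partial_{\xi_i}$ is a combination of dilation and rotation fields with coefficients that are symbols of order zero.

Thus (15) follows from the case $\gamma=0$ of (13) and of Lemma 6. When $k=N=1$, use (13) and $n/2-d\le s+1$.

Now apply (11), noting that $\ell\ge1/\Lambda$ and $\sigma<\beta$. Our parameter ranges give $\sigma>\alpha+1$. Therefore
$$[\chi_\Lambda(\mu_x-1)]_\sigma\lesssim\Lambda^{-\alpha}\sum_{1\le N\le\Lambda}\Big(\frac N\Lambda\Big)^{\sigma-\alpha-1}\Big(\Lambda^s+\sum_{k\ge2}C^k\Lambda^{n/2-kd}\Big)\lesssim\Lambda^{s-\alpha}$$
for large $\Lambda$, because $n/2-2d<s$. This proves Proposition 5. ∎

## 6. Proof of A(3)

We use oscillating radial potentials, as in [GV, EGG]. Let $\hat f=\chi_\Lambda$, $t=\Lambda^{-d}$ and $U(t)=e^{-itH_0}$, and define
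$$\mathcal Q_\Lambda[V]=\Lambda^{\kappa-n}\langle e^{-it(H_0+V)}f,f\rangle .$$
We have $\|f\|_1\sim1$, $\|f\|_2^2\sim\Lambda^n$ and $t^{-\kappa}=\Lambda^{n-\kappa}$. So if $P_{ac}=I$ and (1) holds, then $\sup_\Lambda|\mathcal Q_\Lambda[V]|<\infty$.

For real $V',v$ bounded by one, Duhamel's formula gives
$$\mathcal Q_\Lambda[V'+v]-\mathcal Q_\Lambda[V']=-i\Lambda^{\kappa-n}\int vI\,dz+O(\Lambda^{\kappa-2d}\|v\|_\infty),\tag{16}$$
where
$$I(z)=t\int_0^1(U(\tau t)f)(z)\,(U((1-\tau)t)f)(z)\,d\tau .$$

Let $|z|$ be close to $m$. For small $\tau$, $U(\tau t)f(z)=O(\Lambda^{-\infty})$ by nonstationary phase. For the remaining $\tau\le1$, stationary phase gives
$$U(\tau t)f(z)=c\Lambda^{n/2}e^{i\Lambda S(\tau,z)}\big(a(\tau,z)+O(\Lambda^{-1})\big),\qquad S=(2m-1)\,\tau\Big(\frac{|z|}{2m\tau}\Big)^{2m/d}.$$
Here $c\neq0$, the amplitude $a\ge0$ is smooth, and $a(\frac12,z)>0$.

The phase $S(\tau,z)+S(1-\tau,z)$ has positive second derivative in $\tau$, and its only critical point is $\tau=\frac12$. A second application of stationary phase gives
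$$I(z)=c'\Lambda^{n-d-1/2}\big(b(z)e^{i\Lambda\Psi(z)}+O(\Lambda^{-1/2})\big),\qquad\Psi=(2m-1)(|z|/m)^{2m/d},$$
with $c'\ne0$ and $b>0$.

Fix a nonzero bump function $\zeta\ge0$ supported near $|z|=m$, and put
$$v_\Lambda=\Lambda^{-\alpha_*}(\log\Lambda)\,\zeta\cos(\Lambda\Psi).$$
Since $\nabla\Psi\ne0$ and $\alpha_*=\kappa-d-\frac12$, the main term of (16) with $v=v_\Lambda$ has modulus $\gtrsim\log\Lambda$. The error is $O(\Lambda^{1/2-d}\log\Lambda)=o(1)$.

If $V'$ is small, smooth and supported in $\operatorname{supp}\zeta$, then $\mathcal Q_\Lambda[V']$ is bounded in $\Lambda$ by A(1). Hence $|\mathcal Q_\Lambda[V'+v_\Lambda]|\to\infty$.

We can therefore choose $\Lambda_j\ge2^j$ inductively so that $\sum_j\|v_{\Lambda_j}\|_\infty$ is small and
$$\Big|\mathcal Q_{\Lambda_j}\Big[\sum_{i\le j}v_{\Lambda_i}\Big]\Big|\ge j,\qquad\sum_{i>j}\|v_{\Lambda_i}\|_\infty\le\Lambda_j^{-n}.$$
Let $V=\sum_jv_{\Lambda_j}$. It is small and compactly supported, so it satisfies (H) and $P_{ac}=I$. It lies in $C^\alpha$ for every $\alpha<\alpha_*$, because $\|v_\Lambda\|_{C^\alpha}\lesssim\Lambda^{\alpha-\alpha_*}\log\Lambda$.

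By Duhamel's formula, the terms with $i>j$ change $\mathcal Q_{\Lambda_j}$ by $O(1)$. Thus $|\mathcal Q_{\Lambda_j}[V]|\to\infty$, and (1) fails. ∎
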